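\documentclass[10pt,reqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem*{MainThm}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\sfq}{\mathsf{q}}
\newcommand{\ex}{\mathsf{e}}
\newcommand{\ox}{\otimes}
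\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Screening charges of Toda field theory and positive representations of the split real quantum Borel subalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct the screening charges of the chiral free field, with real exponents, as positive self-adjoint operators for every coupling $b>0$. They are additive and conformally covariant, they satisfy exchange relations of Weyl type, and the $b^{-2}$-th power of a screening charge is a constant multiple of the dual screening charge. For every simple Lie algebra, and $0<b<1$ with $b^2$ irrational, we prove that the Toda screening charges of an interval generate a multiple of the positive representation of $\cU_{q\tilde q}(\mathfrak b_\R)$, and that joining intervals is the tensor product. This realizes the positive representations of the Borel part, their tensor products and their modular duality on the chiral Hilbert space of Toda conformal field theory.
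\end{abstract}

\section{Introduction}

The representation theory of split real quantum groups began in conformal field theory. Ponsot and Teschner \cite{PT1,PT2} found that fusion in Liouville theory is governed by a continuous series of representations of $\cU_q(\mathfrak{sl}(2,\R))$ whose generators are positive operators. The representation theory has since been developed for all simple Lie algebras. Its expected origin in Toda field theory has remained a matter of formal computation.

\subsection{Positive representations}

The positive representations $\cP_\lambda$ of the modular double $\cU_{q\tilde q}(\g_\R)$, where $q=e^{\pi\ii b^2}$, were constructed in \cite{FI,Ip1,Ip2}. A distinctive feature is the \emph{transcendental relation}: the powers $e_i^{1/b_i^2}$ of the generators generate the Langlands dual quantum group.

Ip \cite{Ip3} showed that the restriction $\cP$ of $\cP_\lambda$ to the Borel subalgebra does not depend on $\lambda$, and that $\cP\ox\cP$ is a multiple of $\cP$. This is the higher rank form of the decomposition from which Frenkel and Kim \cite{FK} built quantum Teichm\"uller theory. One of the motivations given in \cite{Ip3} is the expectation that tensor products of positive representations are related to fusion in Toda theory. Fock and Goncharov \cite{FG} likewise expect a relation between higher Teichm\"uller theory and $W$-algebras.

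Much has been learned since on the side of quantum groups. The Borel decomposition is a sequence of cluster mutations \cite{Ip5}. Tensor products for the full quantum group were decomposed in type $A$ \cite{SS1,SS2}, and operator algebraic versions were constructed in \cite{DSSV,DJM}. On the side of field theory, probabilistic methods have produced the Liouville bootstrap \cite{GKRV}, the Virasoro modular functor \cite{BGKRX} and the Toda correlation functions \cite{CRV}. These methods use a commutative random field. The link that we establish here comes from the noncommutative chiral field.

\subsection{Screening charges}

Let $\varphi(x)$ be the chiral free field on the circle, with values in a Euclidean space $\E$ and with its zero modes. It acts on $\cH=\int_\E^\oplus\cF_P\,dP$, where $\cF_P$ is the Fock module of momentum $P$. For $\alpha\in\E$ and an interval $I$, the \emph{screening charge} is
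\begin{equation}\label{formal}
S_\alpha(I)=\int_I :\!e^{(\alpha,\varphi(x))}\!:\,dx .
\end{equation}
It is classical that, as formal contour integrals, the charges attached to simple roots obey the quantum Serre relations \cite{BMP,FF}. Their commutant is the $W$-algebra \cite{FF}.

Following Gervais and Neveu \cite{GN}, Teschner \cite{T1,T2} derived the braiding of Liouville theory from complex powers of \eqref{formal} in rank one. His derivation treats $S_\alpha(I)$ as a positive self-adjoint operator and uses the exchange relation between disjoint intervals in exponentiated form. It also suggests that $S_\alpha(I)^{1/b^2}$ is the dual screening charge; see also \cite{BT}. A relation between unbounded operators on a dense domain does not imply a relation between their powers, and to our knowledge these statements have not been proved, even in rank one.

\subsection{Main results}

We write $\dotplus$ for the form sum. Our first result holds for all values of the coupling (Proposition \ref{basic} and Theorems \ref{exchange}--\ref{duality}).

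\begin{MainThm}
Let $0\ne\alpha\in\E$, $b^2=|\alpha|^2/2$, and let $I$ be an open interval of length at most $2\pi$. The quadratic form \eqref{formal} on smooth exponential vectors is closable. Its closure defines a positive self-adjoint operator $S_\alpha(I)$ with trivial kernel, and:
\begin{enumerate}
\item $S_\alpha(x,z)=S_\alpha(x,y)\dotplus S_\alpha(y,z)$ for $x<y<z\le x+2\pi$.
\item If $I$ lies to the left of $J$ inside an interval of length $2\pi$, then
\[S_\alpha(I)^{\ii s}S_\beta(J)^{\ii t}=e^{-\pi\ii st(\alpha,\beta)}S_\beta(J)^{\ii t}S_\alpha(I)^{\ii s}\qquad(s,t\in\R).\]
\item $U_\gamma S_\alpha(I)U_\gamma^*=S_\alpha(\gamma I)$, where $U_\gamma$ is the action of diffeomorphisms with any background charge $\varrho$ such that $(\varrho,\alpha)=1+b^2$.
\item $S_\alpha(I)^{1/b^2}=\kappa(b)\,S_{\alpha/b^2}(I)$ for a constant $\kappa(b)>0$.
\end{enumerate}
\end{MainThm}

The commutative analogue of \eqref{formal} is Gaussian multiplicative chaos \cite{Ka}, which degenerates for $b\ge1$. The chiral charge does not degenerate, and by (4) it is exactly self-dual.

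Now let $\g$ be a simple Lie algebra, with simple roots $\alpha_i\in\E$ scaled so that long roots have squared length $2b^2$. Put $S_i=S_{\alpha_i}$, and let $\sfp$ be the momentum. The second result is the following (Theorems \ref{main} and \ref{tensor}).

\begin{MainThm}
Let $0<b<1$ with $b^2$ irrational, and let $x_0<\dots<x_n<x_0+2\pi$. There is a unitary equivalence $\cH\simeq\cP^{\ox n}\ox\ell^2$ under which
\[
S_i(x_{l-1},x_l)=1^{\ox(l-1)}\ox e_i\ox K_i^{\ox(n-l)},\qquad e^{-\pi(\alpha_i,\sfp)}=K_i^{\ox n}.
\]
In particular $S_i(x_0,x_n)$ is the $n$-fold coproduct of $e_i$. The transcendental generators $e_i^{1/b_i^2}$ are, up to constants, the screening charges of the Langlands dual Toda theory.
\end{MainThm}

We also obtain unitary chiral vertex operators of conformal weight zero and a unitary monodromy operator (Section \ref{sec:cons}). We do not construct vertex operators of nonzero weight, we do not compute $\kappa(b)$, and we do not prove an equivalence of tensor categories with modules over the $W$-algebra.

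The charge is defined by its maximal quadratic form. The exchange relation then follows from the behaviour of this form under shifts of the field, a point of view that we take from Shamov's work on commutative chaos \cite{Sh}. In higher rank the difficulty is that all the charges occupy the same interval. We approximate them by charges on finely interlaced disjoint sets. The approximants have the form of Feigin's homomorphism \cite{Be} for a very long word, and we show that this structure survives in the limit. The convergence for all $b<1$ uses a cutoff modelled on Berestycki's removal of thick points \cite{Ber}.

The paper is organized as follows. Section \ref{sec:prelim} fixes notation. Section \ref{sec:feigin} studies systems of Feigin type and their limits. Section \ref{sec:screen} constructs the charges and proves the first Main Theorem. Section \ref{sec:hom} proves the approximation theorem, and Section \ref{sec:equiv} proves the second Main Theorem. Section \ref{sec:ex} treats types $A_1$ and $A_2$.

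\section{Preliminaries}\label{sec:prelim}

A \emph{positive} operator is a nonnegative self-adjoint operator with trivial kernel. For self-adjoint $X,Y$, the relation $[X,Y]=\ii c$ always means $e^{\ii sX}e^{\ii tY}=e^{-\ii cst}e^{\ii tY}e^{\ii sX}$. Real linear combinations of such operators are the generators of the corresponding one-parameter groups. Inner products are antilinear in the first argument.

\subsection{Quantum dilogarithm}

For $b>0$ let $\Phi_b=\Phi_{1/b}$ be Faddeev's quantum dilogarithm \cite{FKV,Wo}. It is holomorphic and nonzero for $|\mathrm{Im}\,z|<(b+b^{-1})/2$, has modulus one on $\R$, and satisfies
\begin{equation}\label{modulus}
|\Phi_b(x+\ii b/2)|^{-2}=1+e^{2\pi bx},\qquad |\Phi_b(x+\ii y)|^{-2}\asymp 1+e^{4\pi xy}\quad(0\le y\le b/2).
\end{equation}
Put $g_b(e^{2\pi bz})=\Phi_b(z)$ and $g_b(0)=1$. Then $g_b$ is continuous and nonconstant on $[0,\infty)$, so the functions $g_b(\lambda\,\cdot)$, $\lambda>0$, separate points. Hence the unitaries $g_b(\lambda T)$ determine a nonnegative self-adjoint operator $T$ and generate its von Neumann algebra. If $[X,Y]=2\pi\ii b^2$, we have the pentagon relation
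\[
g_b(e^Y)g_b(e^X)=g_b(e^X)g_b(e^{X+Y})g_b(e^Y).
\]
The next lemma is well known (cf. \cite{Wo,BT}). We include a proof because we need it for form sums and for all $b>0$.

\begin{Lem}\label{sum}
Let $U=e^X$ and $V=e^Y$ with $[X,Y]=2\pi\ii b^2$. Then
\begin{gather}
U\dotplus V=g_b(e^{Y-X})\,U\,g_b(e^{Y-X})^*=g_b(e^{X-Y})^*\,V\,g_b(e^{X-Y}),\label{conj}\\
g_b(U\dotplus V)=g_b(U)g_b(V),\qquad (U\dotplus V)^{1/b^2}=U^{1/b^2}\dotplus V^{1/b^2}.\label{qexp}
\end{gather}
\end{Lem}
\begin{proof}
We may take $Y-X=2\pi bz$ and $X=\ii b\,\partial_z$ on $L^2(\R)$, so that $V=e^{\pi\ii z^2}Ue^{-\pi\ii z^2}$. By the Paley--Wiener theorem, $\psi$ lies in the domain of $U^{1/2}$, $V^{1/2}$ or $U^{1/2}\Phi_b^{-1}$ exactly when it extends holomorphically to $0<y<b/2$ with $\int w\,|\psi(x+\ii y)|^2dx$ bounded. Here $w$ is $1$, $e^{4\pi xy}$ or $|\Phi_b(x+\ii y)|^{-2}$ respectively. The squared norm of the image is the same integral at $y=b/2$. So \eqref{modulus} gives the first equality in \eqref{conj}, including the equality of form domains. The second follows by passing to the conjugate Hilbert space. The two identities \eqref{qexp} follow from \eqref{conj}, by the pentagon relation and by $\Phi_b=\Phi_{1/b}$.
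\end{proof}

\subsection{Positive representation of the Borel part}

Let $\g$ have rank $r$ and Cartan matrix $(a_{ij})$, and let $N$ be the length of the longest element $w_0$ of its Weyl group. We scale the simple roots in $\E=\R^r$ so that $(\alpha_i,\alpha_j)=b_i^2a_{ij}$, with $b_i=b$ for long roots. Whenever $\g$ is involved we assume $0<b<1$ and $b^2\notin\mathbb Q$.

For a reduced word $\bi=(i_1,\dots,i_N)$ of $w_0$, let $\cP^\bi=L^2(\R^N)$ with the operators
\begin{equation}\label{model}
\begin{gathered}
\log t_k=-\pi\ii\,\partial_{y_k}-\tfrac12|\alpha_{i_k}|^2y_k-\sum_{j<k}(\alpha_{i_j},\alpha_{i_k})y_j,\\
\log K_i=\sum_k(\alpha_{i_k},\alpha_i)y_k,\qquad e_i=\mathop{\dot{\sum}}_{i_k=i}t_k ,
\end{gathered}
\end{equation}
where the last sum is a form sum. The coproduct is $\Delta(e_i)=1\ox e_i+e_i\ox K_i$ and $\Delta(K_i)=K_i\ox K_i$.

\begin{Thm}[\cite{Ip1,Ip2,Ip4,Ip5}]\label{ip}
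The restriction of $\cP_\lambda$ to the Borel subalgebra generated by $\mathbf f_i$ and $K_i^{-1}$ is unitarily equivalent to $\cP^\bi$, these generators acting as $e_i$ and $K_i$. Up to unitary equivalence, $\cP=\cP^\bi$ does not depend on $\bi$.
\end{Thm}

The first assertion only serves to identify \eqref{model}. The second is used in our proofs only for types $B_2$ and $G_2$.

\subsection{The chiral free field}\label{sec:field}

Let $\cH$ be the symmetric Fock space over $\fk=\ell^2(\Z_{\ge0})\ox\E_\C$. Its exponential vectors satisfy $\la\ex(h),\ex(h')\ra=e^{\la h,h'\ra}$ and $a(v)\ex(h)=\la v,h\ra\ex(h)$. The vacuum is $\Omega=\ex(0)$. Let $\fk^\infty$ be the space of rapidly decreasing sequences, and let $\cD$ be the span of the $\ex(h)$ with $h\in\fk^\infty$. For $v\in\fk$ and $X=a(v)+a^*(v)$ we have the standard identities, with equality of domains,
\begin{equation}\label{polar}
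\|e^{a(v)}\psi\|^2=e^{-\|v\|^2/2}\|e^{X/2}\psi\|^2,\qquad \|e^{a^*(v)}\psi\|^2=e^{\|v\|^2/2}\|e^{X/2}\psi\|^2 .
\end{equation}

For $\alpha\in\E$ and $x\in\R$ put
\[
v_x=v_x^\alpha=\Bigl(\frac{1+\ii x}{\sqrt2},\ e^{\ii x},\ \frac{e^{2\ii x}}{\sqrt2},\ \frac{e^{3\ii x}}{\sqrt3},\dots\Bigr)\ox\alpha,\qquad (\alpha,\varphi(x))=a(v_x)+a^*(v_x).
\]
The vector $v_x$ is not in $\fk$, but $v_\rho=\int v_x^{\rho(x)}dx\in\fk^\infty$ for $\rho\in C_c^\infty(\R;\E)$. The zeroth entry contributes $\sfq+x\sfp$ to $\varphi(x)$, where $[(\alpha,\sfq),(\beta,\sfp)]=\ii(\alpha,\beta)$. Thus $\cH=L^2(\E)\ox\cF$ and $\Omega=\Omega_0\ox\Omega_{\rm osc}$. We write $L$ for the level operator on $\cF$ and $P_n$ for the projection onto level $n$. Summing the series gives
\begin{equation}\label{ccr}
[(\alpha,\varphi(x)),(\beta,\varphi(y))]=\pi\ii(\alpha,\beta)\qquad(0<y-x<2\pi).
\end{equation}

A \emph{shift} is a smooth function $f:\R\to\E$ with $2\pi$-periodic derivative. Shifts correspond bijectively to $h\in\fk^\infty$ by $(\alpha,f(x))=2\,\mathrm{Re}\la v_x^\alpha,h\ra$. The Weyl operator $W(f)=W(h)=e^{a^*(h)-a(h)}$ satisfies $W(f)^*\varphi W(f)=\varphi+f$. These operators act irreducibly on $\cH$.

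Fix $\varrho\in\E$. For an increasing diffeomorphism $\gamma$ of $\R$ with $\gamma(x+2\pi)=\gamma(x)+2\pi$ there is a unitary $U_\gamma$, unique up to a phase, with
\begin{equation}\label{diff}
U_\gamma\varphi(x)U_\gamma^*=\varphi(\gamma(x))+\varrho\log\gamma'(x).
\end{equation}
This is Segal's representation \cite{Se}, modified by a finite rank symplectic map and a Weyl operator. It commutes with $\sfp$ and has central charge $r+12|\varrho|^2$. For Toda theory one takes $(\varrho,\alpha_i)=1+b_i^2$. The translation $x\mapsto x+t$ acts by $U_t=e^{\ii t(|\sfp|^2/2+L)}$.

\section{Feigin systems}\label{sec:feigin}

For positive operators $x,y$ to which weights $\alpha,\beta\in\E$ have been assigned, write $x\prec y$ if $[\log x,\log y]=\pi\ii(\alpha,\beta)$. This says that $y^{\ii s}xy^{-\ii s}=e^{\pi s(\alpha,\beta)}x$. So the relation is preserved by form sums of operators of equal weight.

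\begin{Def}
A \emph{Feigin system} of type $\bj=(j_1,\dots,j_n)$ is a tuple of positive operators $t_k=e^{\tau_k}$, of weights $\alpha_{j_k}$, with $t_k\prec t_l$ for $k<l$. Its \emph{sums} are $e_i=\dot\sum_{j_k=i}t_k$, where an empty sum is $0$. The system is \emph{reduced} if $\bj$ is a reduced word.
\end{Def}

The operators \eqref{model} form a Feigin system. By Lemma \ref{sum} and induction, every Feigin system satisfies
\begin{equation}\label{prod}
g_{b_i}(\lambda e_i)=\prod_{j_k=i}g_{b_i}(\lambda t_k)\qquad(\lambda>0),
\end{equation}
with $k$ increasing from left to right.

\begin{Lem}\label{centre}
If $\sum z_k\tau_k$ formally commutes with all $\tau_l$ and $\sum z_k\alpha_{j_k}=0$, then $z=0$. Consequently, given one irreducible Feigin system $t^0$ of type $\bj$, every Feigin system of this type has the form $t_k^0\ox e^{(y,\alpha_{j_k})}$, where $y$ is an $\E$-valued tuple of commuting self-adjoint operators.
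\end{Lem}
\begin{proof}
Adding the two conditions gives $z_l|\alpha_{j_l}|^2+2\sum_{k<l}z_k(\alpha_{j_k},\alpha_{j_l})=0$ for all $l$, so $z=0$. Hence the rescalings $t_k\mapsto e^{(y,\alpha_{j_k})}t_k$ act transitively on the central characters of the Heisenberg group generated by the $\tau_k$. Now apply the Stone--von Neumann theorem.
\end{proof}

\subsection{The sums determine a reduced system}

\begin{Prop}\label{generate}
In a reduced Feigin system, the sums $e_i$ generate the same von Neumann algebra as the operators $t_k$.
\end{Prop}
\begin{proof}
Let the type be $(i_1,\dots,i_n)$ and let $u$ be a unitary commuting with all $e_i$. We must show that $u$ commutes with all $t_k$. Let $\mathcal E$ be the span of the vectors $\int_{\R^n}e^{-|s|^2+z\cdot s}e^{\ii s\cdot\tau}\psi\,ds$ with $z\in\C^n$. It is dense and invariant under all $e^{z\cdot\tau}$, so it is a core for each $e^{c\cdot\tau}$ with $c\in\R^n$. On $\mathcal E$ the operator $e_i$ is the algebraic sum of the corresponding $t_k$.

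Suppose that a polynomial in the $e_i$ equals $e^{c\cdot\tau}$ on $\mathcal E$. Moving the factors across one at a time gives $\la ue^{c\cdot\tau}\psi,\psi'\ra=\la u\psi,e^{c\cdot\tau}\psi'\ra$ for $\psi,\psi'\in\mathcal E$. So $u$ commutes with $e^{c\cdot\tau}$.

To find such polynomials, consider Feigin's homomorphism $F_i\mapsto e_i$ on the negative part $\cU^-$ of the quantum group \cite{Be}. It is the iterated braided coproduct, followed by projection of the $k$-th factor onto $\C[F_{i_k}]$. Therefore it sends $x$ to
\[
\sum_{a\in\Z_{\ge0}^n}C_a\,(x,F^a)\,t_1^{a_1}\cdots t_n^{a_n},\qquad F^a=F_{i_1}^{a_1}\cdots F_{i_n}^{a_n},\quad C_a\ne0,
\]
where $(\cdot,\cdot)$ is Lusztig's form. As $q$ is not a root of unity, this form is nondegenerate on each weight space \cite[Ch.~8]{Ja}. So $(x,\cdot)$ can be any homogeneous linear functional.

Let $v$ be a highest weight vector of the irreducible module with fundamental weight $\omega=\omega_{i_n}$, and put $w_k=s_{i_k}\cdots s_{i_n}$. We claim that there is exactly one $c$ for which $F^cv$ is a nonzero vector of weight $w_1\omega$. The vectors $F_{i_2}^{a_2}\cdots F_{i_n}^{a_n}v$ lie in the Demazure module of $w_2$, whose weights are all $\ge w_2\omega$ \cite[\S4.4]{Jo}. The weight $w_2\omega$ is the top of the $\alpha_{i_1}$-string through $w_1\omega$. This forces $w_1\omega+c_1\alpha_{i_1}=w_2\omega$, and the claim follows by induction. Note that $c_n=1$.

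Apply this to the two functionals that take $y\in\cU^-$ to the $w_1\omega$-components of $yv$ and of $yF_{i_n}v$. We find that $e^{c\cdot\tau}$ and $e^{c\cdot\tau-\tau_n}$ are polynomials in the $e_i$. Hence $u$ commutes with $t_n$. By \eqref{prod}, it then commutes with the sums of $(t_1,\dots,t_{n-1})$, and we conclude by induction on $n$.
\end{proof}

\begin{Cor}\label{unique}
Two reduced Feigin systems of the same type with the same sums are equal. If a unitary multiplies each sum $e_i$ of a reduced system by $\lambda_i>0$ under conjugation, then it multiplies $t_k$ by $\lambda_{i_k}$. In particular, if $e_i\prec y$ for all nonzero sums then $t_k\prec y$ for all $k$, and likewise in the opposite order.
\end{Cor}
\begin{proof}
For the first statement, apply Proposition \ref{generate} to the direct sum of the two systems and the unitary exchanging the summands. The other statements follow from the first.
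\end{proof}

It follows that a consecutive block of a Feigin system can be replaced by any reduced system with the same sums, and the result is again a Feigin system with the same sums.

\begin{Prop}\label{reduce}
Let $\bi$ be a reduced word of $w_0$. If $\bj$ has a subword which is a reduced word of $w_0$, then the sums of any Feigin system of type $\bj$ are the sums of a Feigin system of type $\bi$.
\end{Prop}
\begin{proof}
The Demazure product of $\bj$ is $w_0$, so $\bj$ can be turned into $\bi$ by Coxeter moves and by moves $(i,i)\to(i)$. It suffices to perform each move on a block. For $(i,i)\to(i)$ we take the form sum. Orthogonal letters commute.

For a block $(t_1,t_2,t_3)$ of type $(i,j,i)$ in type $A_2$, put $Y=\tau_3-\tau_1$ and $g=g_{b_i}(e^Y)$. Then $[\tau_1,Y]=[Y,\tau_2]=2\pi\ii b_i^2$. By \eqref{conj}, $t_1\dotplus t_3=gt_1g^*$ and $t_2=g(e^{\tau_2+Y}\dotplus t_2)g^*$. So
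\begin{equation}\label{A2move}
(g\,e^{\tau_2+Y}g^*,\ g\,t_1g^*,\ g\,t_2g^*)
\end{equation}
has the same sums, and it is a Feigin system of type $(j,i,j)$.

In types $B_2$ and $G_2$, Theorem \ref{ip} gives the move for the system \eqref{model}. By Proposition \ref{generate} the new system is affiliated with the algebra of the old one, so it decomposes over the centre of that algebra. Thus the move exists for some irreducible system, and by Lemma \ref{centre} it exists for all systems.
\end{proof}

\subsection{Limits}

\begin{Prop}\label{limit}
Let $\bi$ be a reduced word of $w_0$. Let $t^{(m)}$ be Feigin systems on a Hilbert space $\cH$, whose type is the concatenation of $N$ copies of $\bi$. Let $e_i^{(m)}$ be the sums, and $e_{i,l}^{(m)}$ the sums of the $l$-th block. Suppose that all of these converge in the strong resolvent sense to positive operators $e_i$ and $e_{i,l}$. Then the $e_i$ are the sums of a Feigin system of type $\bi$.
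\end{Prop}
\begin{proof}
Let $\cH^\omega\supset\cH$ be an ultrapower, on which bounded sequences of operators act. The formula $\pi_k(f)=(f(t_k^{(m)}))_m$ defines a representation of $C_0[0,\infty)$. Let $R_k$ and $R_k^\circ\le R_k$ be the projections onto the essential subspaces of $C_0[0,\infty)$ and of $C_0(0,\infty)$.

These projections commute with every $\pi_l(f)$. Indeed, they are strong limits, as $\eta\to0$, of the operators $(h(\eta\tau_k^{(m)}))_m$, where $h$ is a smooth cutoff with compactly supported derivative. If $f$ is smooth, compactly supported and constant near $0$, the canonical commutation relations give $\|[f(t_l^{(m)}),h(\eta\tau_k^{(m)})]\|=O(\eta)$, uniformly in $m$. Such $f$ are dense. So the projections also commute with each other. They commute with the unitaries $((t_l^{(m)})^{\ii s})_m$ as well, since these only rescale the argument of $\pi_k$.

On $\cK=\bigcap_kR_k\cH^\omega$, each $\pi_k$ is the functional calculus of a nonnegative self-adjoint operator $\hat t_k$ with support $R_k^\circ$. For bounded continuous $f$ on $[0,\infty)$, the sequence $(f(t_k^{(m)}))_m$ acts on $\cK$ as $f(\hat t_k)$. On the support of $\hat t_k$, the sequence $((t_k^{(m)})^{\ii s})_m$ acts as $\hat t_k^{\,\ii s}$. We obtain $\cK=\bigoplus_\Sigma\cK_\Sigma$, where $\Sigma$ runs over subwords. On $\cK_\Sigma$ the $\hat t_k$ with $k\in\Sigma$ form a Feigin system and the others vanish. Let $\hat e_i$ and $\hat e_{i,l}$ be the resulting sums on $\cK$.

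If $k$ carries the letter $i$, then $(1+\eta t_k^{(m)})^{-1}\ge(1+\eta e_i^{(m)})^{-1}$. Letting $m\to\infty$ and then $\eta\to0$ shows that $\cH\subset\cK$. By \eqref{prod} and $g_{b_i}(0)=1$, the operator $g_{b_i}(\lambda\hat e_i)$ is the restriction of $(g_{b_i}(\lambda e_i^{(m)}))_m$ to $\cK$. On $\cH$ it therefore equals $g_{b_i}(\lambda e_i)$. So $\cH$ reduces $\hat e_i$, and the restriction is $e_i$. The same holds for $\hat e_{i,l}$.

Each $e_{i,l}$ has trivial kernel. Hence $\cH$ lies in the sum $\cK'$ of those $\cK_\Sigma$ for which $\Sigma$ contains every letter in every block. Such a $\Sigma$ contains $\bi$ as a subword. By Proposition \ref{reduce}, the $\hat e_i$ are the sums of a Feigin system of type $\bi$ on $\cK'$. By Proposition \ref{generate}, $\cH$ reduces this system.
\end{proof}

\section{Screening charges}\label{sec:screen}

In this section $\alpha\in\E$ is any nonzero vector and $b^2=|\alpha|^2/2$. Intervals are open and have length at most $2\pi$.

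\subsection{Definition}

We normal order the oscillators and exponentiate the zero modes exactly. Then
\[
:\!e^{(\alpha,\varphi(x))}\!:\ =A(x)^*A(x),\qquad A(x)=c(x)^{1/2}e^{a(v_x)},\qquad c(x)=e^{b^2(1+x^2)/2}.
\]
The operator $A(x)$ is defined on $\cD$. Its adjoint makes sense only after smearing. Fix an even $\rho\in C_c^\infty(\R)$ with $\rho\ge0$ and $\int\rho=1$. Let $v_x^\epsilon=\int\rho(s)v_{x+\epsilon s}\,ds$, so that the $n$-th entry of $v_x$ is multiplied by $\hat\rho(\epsilon n)\in[-1,1]$.

\begin{Lem}\label{test}
For $g\in C_c^\infty(\R)$ and $h\in\fk^\infty$, the limit
\[
B(g\ox\ex(h))=\lim_{\epsilon\to0}\int g(x)c(x)^{1/2}\,\ex(h+v_x^\epsilon)\,dx
\]
exists in $\cH$. It is continuous in $g$ and holomorphic in $h$, and $B(e^{\ii\lambda x}g\ox\ex(h))\to0$ as $\lambda\to+\infty$.
\end{Lem}
\begin{proof}
The inner product of the integrals for $\epsilon$ and $\epsilon'$ has the form
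\[
\sum_{n\ge0}d_n^{\epsilon\epsilon'}\iint\Gamma_{\epsilon\epsilon'}(x,y)e^{\ii n(y-x)}dx\,dy,\qquad
\sum_nd_n^{\epsilon\epsilon'}z^n=\exp\Bigl(2b^2\sum_{k\ge1}\hat\rho(\epsilon k)\hat\rho(\epsilon'k)\frac{z^k}k\Bigr),
\]
where $\Gamma_{\epsilon\epsilon'}$ converges in $C_c^\infty(\R^2)$. The numbers $d_n^{\epsilon\epsilon'}$ converge to the Taylor coefficients $d_n$ of $(1-z)^{-2b^2}$ and are dominated by them. The $d_n$ grow polynomially. So the inner products converge as $\epsilon,\epsilon'\to0$, locally uniformly in $h$. Multiplying $g$ by $e^{\ii\lambda x}$ replaces $n$ by $n+\lambda$ in the double integral, which gives the last statement.
\end{proof}

\begin{Def}\label{defS}
Let $D(I)$ be the space of $\psi\in\cH$ for which there is a function $A\psi\in L^2(I;\cH)$ with
\begin{equation}\label{weak}
\la B(g\ox\eta),\psi\ra=\int_I\overline{g(x)}\,\la\eta,A\psi(x)\ra\,dx\qquad(g\in C_c^\infty(I),\ \eta\in\cD).
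\end{equation}
Put $s_I(\psi)=\int_I\|A\psi(x)\|^2dx$, and $s_I=\infty$ outside $D(I)$.
\end{Def}

Thus $A$ is the adjoint of a densely defined operator, so the form $s_I$ is closed. On $\cD$ we have $A\psi(x)=A(x)\psi$, so $s_I$ is densely defined and extends \eqref{formal}. We define $S_\alpha(I)$ to be the self-adjoint operator of $s_I$. For a finite disjoint union of intervals we take the form sum. By differentiating in $h$, we may also use in \eqref{weak} any vector $\eta\in\Omega_0\ox\cF$ of finite level.

\begin{Prop}\label{basic}
\begin{enumerate}
\item $W(f)$ preserves $D(I)$, and $s_I(W(f)\psi)=\int_Ie^{(\alpha,f(x))}\|A\psi(x)\|^2dx$.
\item $S_\alpha(I)$ is positive.
\item $S_\alpha(x,z)=S_\alpha(x,y)\dotplus S_\alpha(y,z)$ for $x<y<z$.
\item If $I_n$ increases to $I$, then $S_\alpha(I_n)^{\ii s}\to S_\alpha(I)^{\ii s}$ strongly.
\end{enumerate}
\end{Prop}
\begin{proof}
(1) Apply the formula $W(h)^*\ex(k)=e^{-\|h\|^2/2+\la h,k\ra}\ex(k-h)$ in Lemma \ref{test}. It gives
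\begin{equation}\label{cov}
AW(h)\psi(x)=e^{\la v_x,h\ra}\,W(h)A\psi(x).
\end{equation}

(2) By (1), the kernel is invariant under all Weyl operators. It is not all of $\cH$, since $s_I(\Omega)>0$. So it is zero.

(3) Let $\psi\in D(x,y)\cap D(y,z)$, and let $A\psi\in L^2((x,z);\cH)$ be given by the two pieces. For fixed $\eta$, the difference of the two sides of \eqref{weak} is a distribution in $\bar g$ supported at $y$. Evaluate it on $e^{\ii\lambda x}g$, where $g=1$ near $y$. The result is a polynomial in $\lambda$ times a phase. It tends to $0$ as $\lambda\to+\infty$, by Lemma \ref{test} and the Riemann--Lebesgue lemma. So the distribution vanishes and $\psi\in D(x,z)$. The opposite inclusion is clear.

(4) We have $s_I=\sup_ns_{I_n}$, which implies strong resolvent convergence \cite{Si}. The limit has trivial kernel by (2).
\end{proof}

\subsection{Exchange relation and core}

\begin{Thm}\label{exchange}
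If $I$ lies to the left of $J$ inside an interval of length $2\pi$, then $S_\alpha(I)\prec S_\beta(J)$.
\end{Thm}
\begin{proof}
By Proposition \ref{basic}(4) we may shrink $I$ and $J$. So we may assume that there is an open interval $I^+\supset\bar I$ with $0<y-x<2\pi$ for $x\in I^+$ and $y\in J$. Let $\mathcal M$ be the von Neumann algebra generated by the operators $e^{\ii\varphi(\phi)}=W(\ii v_\phi)$ with $\phi\in C_c^\infty(I^+;\E)$.

By Araki's duality theorem \cite{Ar}, the commutant of $\mathcal M$ is generated by the $W(h)$, $h\in\fk$, such that $\mathrm{Re}\la v_\phi,h\ra=0$ for all these $\phi$. The distribution $f$ attached to such an $h$ vanishes on $I^+$. After mollification, $h$ is a limit in $\fk$ of shifts that vanish on $I$. These shifts commute with $S_\alpha(I)$ by Proposition \ref{basic}(1). Hence $S_\alpha(I)$ is affiliated with $\mathcal M$.

By \eqref{ccr}, the shift corresponding to $e^{\ii\varphi(\phi)}$ equals the constant $\pi\int\phi$ on $J$. So Proposition \ref{basic}(1) gives
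\[
S_\beta(J)^{\ii t}e^{\ii\varphi(\phi)}S_\beta(J)^{-\ii t}=e^{\pi\ii t(\beta,\int\phi)}e^{\ii\varphi(\phi)}=W(\pi t\beta)^*e^{\ii\varphi(\phi)}W(\pi t\beta),
\]
where $\pi t\beta$ is a constant shift. The two conjugations therefore agree on $\mathcal M$. The second one multiplies $S_\alpha(I)$ by $e^{\pi t(\alpha,\beta)}$.
\end{proof}

\begin{Thm}\label{core}
$\cD$ is a core for $s_I$.
\end{Thm}
\begin{proof}
First let $I$ have length $2\pi$. Let $\bar\cD$ be the closure of $\cD$ in $D(I)$ for the form norm. It contains the vectors of finite level in $\Omega_0\ox\cF$, since they are derivatives of exponential vectors.

Suppose $\psi=\Omega_0\ox\psi'\in D(I)$. Then $F=c^{-1/2}A\psi$ is $2\pi$-periodic as a distribution. By the proof of Proposition \ref{basic}(3), it is square integrable across the end points of $I$. Expand the oscillator part of $e^{a(v_x)}$ as $\sum_ke^{-\ii kx}E_k$, where $E_k$ lowers the level by $k$. The level $n$ component of $F$ has Fourier series $\sum_ke^{-\ii kx}E_kP_{n+k}\psi'$. By Parseval's identity,
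\[
\int_I\|F(x)\|^2dx=2\pi\sum_{j\ge0}\sum_{k\le j}\|E_kP_j\psi'\|^2 .
\]
So the truncations of $\psi'$ to finite level converge in the form norm, and $\psi\in\bar\cD$.

For $k$ in the zero mode space $\C^r\subset\fk$, formula \eqref{cov} shows that $W(k)$ acts on $D(I)$ strongly continuously, with norm at most $e^{C|k|}$. It also preserves $\bar\cD$. The projection onto $\Omega_0\ox\cF$ is $\Pi=\pi^{-r}\int e^{-|k|^2/2}W(k)\,dk$, so it preserves $D(I)$. We have just shown that $\Pi D(I)\subset\bar\cD$. Let $\ell$ be a continuous functional on $D(I)$ that vanishes on $\bar\cD$. Then $\ell(W(k')\Pi W(k')^*\psi)=0$ for all $k'$ and all $\psi\in D(I)$. This says that the Fourier transform of $e^{-|k|^2/2}\ell(W(k)\psi)$ vanishes. Hence $\ell=0$.

Now let $I=(x,y)$ be shorter and put $J=(y,x+2\pi)$. The space $D(x,x+2\pi)=D(I)\cap D(J)$ is dense in $\cH$. By Theorem \ref{exchange} it is invariant under $S_\alpha(I)^{\ii t}$. By the spectral theorem it is therefore a core for $S_\alpha(I)^{1/2}$. The first case shows that $\cD$ is dense in it for a stronger norm.
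\end{proof}

\subsection{Conformal covariance and duality}

\begin{Thm}\label{conformal}
If $(\varrho,\alpha)=1+b^2$, then $U_\gamma S_\alpha(I)U_\gamma^*=S_\alpha(\gamma I)$.
\end{Thm}
\begin{proof}
Put $A^\epsilon(x)=c(x)^{1/2}e^{a(v_x^\epsilon)}$. By Lemma \ref{test} and the Cauchy--Schwarz inequality,
\begin{equation}\label{lsc}
s_I(\xi)\le\liminf_{\epsilon\to0}\int_I\|A^\epsilon(x)\xi\|^2dx\qquad(\xi\in\cH).
\end{equation}
Take $\xi=U_\gamma^*\psi$ with $\psi\in\cD$, and let $w_x^\epsilon=\int\rho(s)v_{\gamma(x+\epsilon s)}ds$. By \eqref{polar} and \eqref{diff},
\[
\|A^\epsilon(x)\xi\|^2=c(x)\exp\Bigl(\tfrac12\|w_x^\epsilon\|^2-\tfrac12\|v_x^\epsilon\|^2+(\varrho,\alpha)\!\int\!\rho(s)\log\gamma'(x+\epsilon s)\,ds\Bigr)\|e^{a(w_x^\epsilon)}\psi\|^2 .
\]
We have $\mathrm{Re}\la v_x,v_y\ra=2b^2\bigl(\frac{1+xy}2-\log|2\sin\frac{x-y}2|\bigr)$. So, uniformly on $I$,
\[
c(x)\exp\bigl(\tfrac12\|w_x^\epsilon\|^2-\tfrac12\|v_x^\epsilon\|^2\bigr)\longrightarrow c(\gamma(x))\,\gamma'(x)^{-b^2}.
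\]
Hence $\|A^\epsilon(x)\xi\|^2\to\gamma'(x)\|A(\gamma(x))\psi\|^2$ uniformly, and \eqref{lsc} gives $s_I(U_\gamma^*\psi)\le s_{\gamma I}(\psi)$. By Theorem \ref{core} this extends to all $\psi\in D(\gamma I)$. The same inequality for $\gamma^{-1}$ is the reverse inequality.
\end{proof}

\begin{Thm}\label{duality}
There is a constant $\kappa(b)>0$ such that $S_\alpha(I)^{1/b^2}=\kappa(b)S_{\alpha/b^2}(I)$ for all $I$.
\end{Thm}
\begin{proof}
Put $\beta=\alpha/b^2$, so that $|\beta|^2/2=b^{-2}$. The statements for $\alpha$ and $\beta$ are equivalent, and $b=1$ is trivial. So assume $b>1$. Let $m_I$ be the form of $S_\alpha(I)^{1/b^2}$. It has three properties.
\begin{itemize}
\item It is additive in $I$, by Proposition \ref{basic}(3), Theorem \ref{exchange} and \eqref{qexp}.
\item $\cD$ is a core for it, by Theorem \ref{core}, because $1/b^2<1$.
\item By Proposition \ref{basic}(1) and the operator monotonicity of $t\mapsto t^{1/b^2}$,
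\[e^{\inf_I(\beta,f)}m_I(\psi)\le m_I(W(f)\psi)\le e^{\sup_I(\beta,f)}m_I(\psi).\]
\end{itemize}
Write $A_\beta$ and $c_\beta$ for the objects attached to $\beta$. Define a nonnegative additive interval function $\nu$ by the Stieltjes integral $m_I(\Omega)=\int_Ic_\beta\,d\nu$. Subdividing $I$ and using the first and third properties, we obtain
\begin{equation}\label{nu}
m_I(\psi)=\int_I\|A_\beta(x)\psi\|^2\,d\nu(x)
\end{equation}
for $\psi=W(f)\Omega$. The sesquilinear versions of the two sides, evaluated on $\ex(h)$ and $\ex(h')$, are antiholomorphic in $h$ and holomorphic in $h'$. They agree for $h=h'$, so they agree everywhere. Thus \eqref{nu} holds on $\cD$.

The translate $U_t\Omega$ is a Gaussian in the zero modes tensored with $\Omega_{\rm osc}$. It is an integral of the vectors $W(k)\Omega$, $k\in\C^r$, against a function of Gaussian decay. The form norms of these vectors grow at most exponentially, so \eqref{nu} also holds for $U_t\Omega$. By \eqref{polar}, $\|A_\beta(x)U_t\Omega\|^2=c_\beta(x-t)$. By Theorem \ref{conformal}, $m_{I+t}(U_t\Omega)=m_I(\Omega)$. Therefore
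\[
\int_{I+t}c_\beta(x-t)\,d\nu(x)=\int_Ic_\beta\,d\nu .
\]
So $\nu$ is translation invariant, that is, $d\nu=\kappa\,dx$. We have $\kappa>0$ since $m_I(\Omega)>0$. Now \eqref{nu} says that the forms of $S_\alpha(I)^{1/b^2}$ and $\kappa S_\beta(I)$ agree on the common core $\cD$. Only the component of $\varphi$ along $\alpha$ is involved, so $\kappa$ depends only on $b$.
\end{proof}

\section{Approximation by interlaced sets}\label{sec:hom}

Let $\Theta\subset\R$ be the union of the $2\pi\Z$-translates of an open interval of length $2\pi d$, where $0<d\le1$. Put $\Theta_m=\{x:mx\in\Theta\}$.

\begin{Thm}\label{homog}
Given finitely many nonzero vectors $\alpha$ with $|\alpha|^2<2$, there is a sequence of integers $m\to\infty$ along which
\[d^{-1}S_\alpha(I\cap\Theta_m)\longrightarrow S_\alpha(I)\]
in the strong resolvent sense, for each of these $\alpha$ and all $I$ and $\Theta$.
\end{Thm}

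The hypothesis says that $b<1$. Choose $\delta>0$ with $b^2(1+2\delta)(1+\delta)<1$ for all the given vectors.

\subsection{Truncated test vectors}

We identify $\cF$ with $\Omega_0\ox\cF$. Let $u$ be the oscillator part of $v_0$, and let $u_n$ consist of its first $n$ entries. Put
\[
X_n=a(u_n)+a^*(u_n),\qquad \sigma_n^2=\|u_n\|^2=2b^2\sum_{k\le n}\frac1k .
\]
The $X_n$ commute. In the vacuum they form a Gaussian random walk with variances $\sigma_n^2$. For $G\in\cF$ put $\Psi_n(G)=P_ne^{a^*(u)}G$, which is a bounded function of $G$. For $g\in C_c^\infty(\R)$ define a Schwartz function with values in $L^2(\E)$ by
\[
\zeta_g(\lambda)=\int g(x)c(x)^{1/2}e^{\ii\lambda x}\,\ex\Bigl(\frac{1+\ii x}{\sqrt2}\,\alpha\Bigr)dx .
\]
The oscillator part of $v_x$ is $e^{\ii xL}u$, so $B(g\ox\Omega)=\sum_n\zeta_g(n)\ox\Psi_n(\Omega)$.

\begin{Lem}\label{cutoff}
The vectors $G_M=\mathbf 1_{\{X_M\le\delta\sigma_M^2\}}\Omega$ converge to $\Omega$ as $M\to\infty$. With $C$ independent of $n$ and $M$,
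\begin{equation}\label{bounds}
\|\Psi_n(G_M)\|^2\le C(1+n)^2,\qquad \sum_{n\le M}\|\Psi_n(G_M)\|^2\le CM^{b^2(1+2\delta)} .
\end{equation}
For $\psi\in D(J)$ and $g\in C_c^\infty(J)$,
\begin{equation}\label{pair}
\int\overline{g(x)}\,\la e^{\ii xL}G_M,A\psi(x)\ra\,dx=\Bigl\la\sum_n\zeta_g(n)\ox\Psi_n(G_M),\ \psi\Bigr\ra .
\end{equation}
\end{Lem}
\begin{proof}
The convergence holds because $\sigma_M\to\infty$. For $n'\ge M$ and a function $\phi$ we have
\[
e^{a^*(u_{n'})}\phi(X_M)\Omega=\phi(X_M-\sigma_M^2)\,e^{X_{n'}-\sigma_{n'}^2/2}\,\Omega .
\]
Take $n'\ge n$ and $0\le\phi\le1$. The projection $P_n$ factors through the conditional expectation with respect to $X_1,\dots,X_n$. The conditional expectation of the function above lies between $0$ and $e^{X_n-\sigma_n^2/2}$. So $\|\Psi_n(G_M)\|^2\le e^{\sigma_n^2}\le C(1+n)^2$.

For $n\le M$ we have $\Psi_n(G_M)=P_ne^{a^*(u_M)}G_M$. By \eqref{polar}, $\|e^{a^*(u_M)}G_M\|^2\le e^{(1/2+\delta)\sigma_M^2}$. This gives the second bound.

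If $G=\phi(X_M)\Omega$ with $\phi$ a polynomial, then $G$ has finite level. Summing \eqref{weak} over its level components gives \eqref{pair} for $G$. For every $\phi$ we have $\|\Psi_n(G)\|\le e^{\sigma_n^2/2}\|e^{a^*(u_M)}G\|$. So by \eqref{polar} both sides of \eqref{pair} are continuous in the graph norm of $e^{X_M/2}$. Polynomials are dense in this norm.
\end{proof}

\subsection{Proof of Theorem \ref{homog}}

\emph{Choice of the sequence.} Fix a large integer $p$. For an integer $R$, put $M=\lceil R^{1+\delta}\rceil$. For $R\le m<2R$ let
\[
\Lambda(m)=\sum_{k\in\Z\setminus0}\ \sum_{n\ge0}|k|^{-p}(1+|n+km|)^{-p}\,\|\Psi_n(G_M)\|^2 .
\]
Consider first the terms with $n\le M$. For fixed $k$ and $n$, the sum of $(1+|n+km|)^{-p}$ over $m$ is bounded. By \eqref{bounds}, the average of these terms over $m$ is therefore $O(M^{b^2(1+2\delta)}/R)$, which tends to $0$.

For $n>M$ we have $|k|(1+|n+km|)\ge n/(2R)\ge\frac12n^{\delta/(1+\delta)}$. These terms contribute at most $C\sum_{n>M}n^{2-(p-2)\delta/(1+\delta)}$, which tends to $0$ if $p$ is large. So we can choose $m=m(R)$ such that $\Lambda(m)\to0$ for all the given vectors $\alpha$.

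\emph{Reduction to two inequalities.} Let $s_m$ be the form of $d^{-1}S_\alpha(I\cap\Theta_m)$. By Mosco's theorem \cite{Mo}, it is enough to prove:
\begin{enumerate}
\item[(a)] every $\psi\in D(I)$ is a strong limit of vectors $\psi_m$ with $\limsup s_m(\psi_m)\le s_I(\psi)$;
\item[(b)] if $\psi_m\to\psi$ weakly, then $s_I(\psi)\le\liminf s_m(\psi_m)$.
\end{enumerate}
For $\psi\in\cD$ the function $\|A(x)\psi\|^2$ is continuous, so $s_m(\psi)\to s_I(\psi)$. Theorem \ref{core} and a diagonal argument give (a).

\emph{Proof of} (b). Passing to a subsequence, assume that $s_m(\psi_m)\to\mu<\infty$. Let $\chi\ge0$ be a smooth $2\pi$-periodic function supported in $\Theta$, with Fourier coefficients $\chi_k$ and $\chi_0=1$. Put $\chi^{(m)}(x)=\chi(mx)$. We claim that for $g\in C_c^\infty(I)$ and $\eta\in\cD$,
\begin{equation}\label{claim}
\int\overline{g(x)}\,\chi^{(m)}(x)\,\la\eta,A\psi_m(x)\ra\,dx\longrightarrow\la B(g\ox\eta),\psi\ra .
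\end{equation}
By \eqref{cov}, applied to the vectors $W(h)^*\psi_m$, it suffices to take $\eta=\Omega$. The functions $A\psi_m$ are bounded in $L^2(I\cap\Theta_m;\cH)$, and $\|e^{\ii xL}G_M-\Omega\|=\|G_M-\Omega\|\to0$. So we may replace $\Omega$ by $e^{\ii xL}G_M$ on the left. By \eqref{pair}, the left side becomes $\la\Xi_m,\psi_m\ra$, where
\[
\Xi_m=\sum_{k\in\Z}\chi_k\sum_{n\ge0}\zeta_g(n+km)\ox\Psi_n(G_M).
\]
The inner sums are orthogonal. The term $k=0$ converges in norm to $B(g\ox\Omega)$, by \eqref{bounds} and dominated convergence. Since $\chi_k$ and $\zeta_g$ decrease rapidly, the Cauchy--Schwarz inequality bounds the norm of the remaining terms by $C\Lambda(m)^{1/2}$. This tends to $0$, which proves \eqref{claim}.

Let $F$ be a finite sum of functions $g\ox\eta$. By \eqref{claim},
\[
|\la BF,\psi\ra|^2\le\lim\|\chi^{(m)}F\|^2\cdot d\,s_m(\psi_m)=d\,\mu\,\|F\|^2\,\frac1{2\pi}\int_0^{2\pi}\chi^2 .
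\]
Letting $\chi\to d^{-1}\mathbf 1_\Theta$ in $L^2$ gives $|\la BF,\psi\ra|^2\le\mu\|F\|^2$. Hence $\psi\in D(I)$ and $s_I(\psi)\le\mu$. \qed

\section{Equivalence with the positive representation}\label{sec:equiv}

We return to $\g$, with $0<b<1$ and $b^2$ irrational. Fix a reduced word $\bi$ of $w_0$.

\subsection{Proof of the second Main Theorem}

\begin{Thm}\label{main}
For every interval $I$ of length at most $2\pi$ there is a unique Feigin system $t_1(I),\dots,t_N(I)$ of type $\bi$ on $\cH$ whose sums are the screening charges $S_i(I)$. It generates the same von Neumann algebra as the $S_i(I)$.
\end{Thm}
\begin{proof}
Divide the circle into $r$ equal open arcs, with preimages $\Theta^1,\dots,\Theta^r$ in $\R$. Divide $I$ into $N$ consecutive intervals $I_l$. List the connected components $J$ of all the sets $I_l\cap\Theta^i_m$ from left to right. Attach to each the letter $i$ and the operator $rS_i(J)$. By Theorem \ref{exchange} this is a Feigin system.

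For large $m$, the block belonging to $I_l$ contains $\bi$ as a subword. By Proposition \ref{reduce} we can replace each block by a system of type $\bi$ with the same sums. The result is a Feigin system whose type is $N$ copies of $\bi$. Its block sums are $rS_i(I_l\cap\Theta_m^i)$, and by Proposition \ref{basic}(3) its sums are $rS_i(I\cap\Theta_m^i)$.

All $b_i$ are less than $1$. By Theorem \ref{homog}, these operators converge along a sequence of $m$ to the positive operators $S_i(I_l)$ and $S_i(I)$. Proposition \ref{limit} gives the required system. The remaining statements are Corollary \ref{unique} and Proposition \ref{generate}.
\end{proof}

\begin{Thm}\label{tensor}
Let $x_0<\dots<x_n<x_0+2\pi$ and $I_l=(x_{l-1},x_l)$. There is a unitary equivalence $\cH\simeq\cP^{\ox n}\ox\ell^2$ under which
\[
t_k(I_l)=1^{\ox(l-1)}\ox t_k\ox K_{i_k}^{\ox(n-l)},\qquad e^{-\pi(\alpha_i,\sfp)}=K_i^{\ox n}.
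\]
\end{Thm}
\begin{proof}
By Theorem \ref{exchange} and two applications of Corollary \ref{unique}, the concatenation of $t(I_1),\dots,t(I_n)$ is a Feigin system. The operators $e^{-\pi\ii s(\alpha_i,\sfp)}$ are constant shifts. So Proposition \ref{basic}(1) and Corollary \ref{unique} give
\[[-\pi(\alpha_i,\sfp),\log t_k(I_l)]=\pi\ii(\alpha_i,\alpha_{i_k}).\]
The operators on $\cP^{\ox n}$ satisfy the same relations. We thus have two continuous unitary representations of one finite dimensional Heisenberg group. Such a representation is determined by the spectral measure class of the centre and the multiplicity function. We show that on both sides these are the Lebesgue class and $\infty$.

On $\cP^{\ox n}\ox\ell^2$ this holds because the logarithms of the listed operators are linearly independent linear combinations of coordinates and derivatives.

On $\cH$, Lemma \ref{centre} shows that a central linear combination of the $\log t_k(I_l)$ and $\sfp$ is determined by its $\sfp$-component. For each $P\in\E$ there is a shift $f$ that vanishes on $(x_0,x_n)$ and satisfies $f(x+2\pi)=f(x)+2\pi P$. Conjugation by $W(f)$ fixes all $t_k(I_l)$ and translates $\sfp$ by $P$. So the spectral measure class of the centre is translation invariant, hence Lebesgue. The periodic shifts vanishing on $(x_0,x_n)$ commute with all the listed operators, and they include a canonical pair. So the multiplicity is infinite.
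\end{proof}

Taking form sums gives the formula for $S_i(I_l)$ in the second Main Theorem. Proposition \ref{basic}(3) then identifies $S_i(x_0,x_n)$ with the coproduct of $e_i$. Finally, $S_i(I)^{1/b_i^2}=\kappa(b_i)S_{\alpha_i/b_i^2}(I)$ by Theorem \ref{duality}, and the vectors $\alpha_i/b_i^2$ are simple roots of the Langlands dual root system. This completes the proof.

\subsection{Vertex operators and monodromy}\label{sec:cons}

Take $(\varrho,\alpha_i)=1+b_i^2$ for all $i$. Theorem \ref{conformal} and uniqueness give $U_\gamma t_k(I)U_\gamma^*=t_k(\gamma I)$. By Theorem \ref{main}, a unitary that commutes with the screening charges of $I$ commutes with all $t_k(I)$.

\begin{Cor}
For $s\in\R^N$, the unitary operators $\mathcal V_s(x)=\exp\bigl(\ii\sum_ks_k\log t_k(x,x+2\pi)\bigr)$ satisfy
\[
U_\gamma\mathcal V_s(x)U_\gamma^*=\mathcal V_s(\gamma(x)),\qquad \mathcal V_s(x)^*\,\sfp\,\mathcal V_s(x)=\sfp+\sum_ks_k\alpha_{i_k}.
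\]
\end{Cor}

These are chiral vertex operators of conformal weight zero. Those with a given change of momentum form a family with $N-r$ continuous parameters.

The next corollary gives a unitary version of the path ordered exponential of $\sum_i:\!e^{(\alpha_i,\varphi)}\!:\ox\, e_i$. It is a finite type counterpart of the monodromy operator of \cite{BLZ}.

\begin{Cor}
On $\cH\ox\cP$ put $\mathcal L(I)=\prod_{l=1}^Ng_{b_{i_l}}(S_{i_l}(I)\ox t_l)$. Then
\[
\mathcal L(I)=\prod_{k=1}^Ng_{b_{i_k}}(t_k(I)\ox e_{i_k}),\qquad \mathcal L(x,z)=\mathcal L(x,y)\,\mathcal L(y,z)\quad(x<y<z\le x+2\pi).
\]
\end{Cor}
\begin{proof}
Let $t'$ be any Feigin system with sums $S_i(I)$. By \eqref{prod}, $\mathcal L(I)$ is a product of factors $g_{b_{i_l}}(t'_k\ox t_l)$, over the pairs $(k,l)$ with equal letters. The factors for $(k,l)$ and $(k',l')$ commute when $k<k'$ and $l>l'$. So we may order the product by $k$ first and apply \eqref{prod} again. Taking $t'=t(I)$ gives the first formula. Taking the concatenation of $t(x,y)$ and $t(y,z)$ gives the second.
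\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Type $A_1$}

Here $t_1(I)=S(I)$, and $\cP$ is the canonical representation of the quantum plane. For $x<y<z\le x+2\pi$, the operator
\[
Z=\exp\bigl(\log S(y,z)-\log S(x,y)\bigr)
\]
commutes with $\sfp$, so it acts on the Virasoro modules $\cF_P$. It also commutes with every $U_\gamma$ such that $\gamma$ fixes $x,y,z$. Classically, a primitive of $e^{(\alpha,\varphi)}$ is a projective coordinate, and $Z$ is a cross-ratio of the images of $x,y,z$ and the point $\infty$. Thus $Z$ is a quantum shear coordinate. By \eqref{conj},
\[
S(x,z)=g_b(Z)\,S(x,y)\,g_b(Z)^*,
\]
and $g_b(Z)$ is the dilogarithm factor of the intertwiner of Frenkel and Kim \cite{FK}. The two ways of joining three consecutive intervals are related by the pentagon relation.

\subsection{Type $A_2$}

For $\bi=(1,2,1)$, Theorem \ref{main} gives $S_2(I)=t_2$ and a canonical splitting $S_1(I)=t_1\dotplus t_3$. Formally, $t_1$ and $t_3$ are the parts of $S_1(I)$ lying to the left and to the right of $S_2(I)$, although both charges occupy the whole interval. On the core $\mathcal E$ from the proof of Proposition \ref{generate},
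\[
\frac{q^{1/2}S_2S_1-q^{-1/2}S_1S_2}{q-q^{-1}}=e^{\tau_1+\tau_2},\qquad
\frac{q^{1/2}S_1S_2-q^{-1/2}S_2S_1}{q-q^{-1}}=e^{\tau_2+\tau_3}.
\]
So both $q$-commutators of the screening charges are essentially self-adjoint there, with positive closures. Each of them satisfies a Weyl relation with $S_1$ and with $S_2$. These are the quantum Serre relations in the exponentiated form used in \cite{Ip3}. The system of type $(2,1,2)$ is given by \eqref{A2move}.

\end{document}
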